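\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ninv}{\mathrm{ninv}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
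\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Complements of foliations]{Complements of foliations: optimal bounds in rank one and unboundedness in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Meng and Xie proved that local complements of foliated surfaces are bounded, and conjectured the same for all foliated triples. We prove the log canonical case of their conjecture for rank one foliations in every dimension, with no hypothesis on the ambient variety, and we determine the indices that are needed. For $\epsilon>0$ we construct $(\epsilon,\lfloor 1/\epsilon\rfloor)$-complements under a rationality hypothesis which cannot be dropped. We deduce the whole conjecture in dimension two. Finally, we show that the log canonical case is false in every dimension $d\geq 3$ and every rank from $2$ to $d-1$, even for smooth foliations on smooth varieties with zero boundary.
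\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\Cc$.

Complements were introduced by Shokurov \cite{Sho92}, and their boundedness on varieties of Fano type is a theorem of Birkar \cite{Bir19}. The first boundedness theorem for foliations is due to Liu, Meng and Xie \cite[Theorem 1.1]{LMX24}: an $\epsilon$-lc foliated surface germ with coefficients in a DCC set $\Gamma$ has an $(\epsilon,N)$-complement with $N=N(\epsilon,\Gamma)$. Their proof rests on the classification of foliated surface singularities. They proposed the following general statement.

\begin{conj}[{\cite[Conjecture 5.1]{LMX24}}]\label{conj}
Fix $\epsilon\geq0$, a positive integer $d$ and a DCC set $\Gamma\subset[0,1]$. There is an integer $N$ with the following property. Let $(X/Z\ni z,\Ff,B)$ be an $(\epsilon,\Rr)$-complementary foliated triple of dimension $d$ with $B\in\Gamma$, where $\epsilon=0$ or $-K_\Ff$ is big over $Z$. Then it has an $(\epsilon,N)$-complement, which can be chosen monotonic if $\bar\Gamma\subset\Qq$.
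\end{conj}

For $\Ff=T_X$ and $d=2$ this is a theorem of Chen and Han \cite{CH21}. For $\Ff=T_X$, $d=3$ and $\epsilon=1$ it fails on non-klt varieties, by an example of Nakamura and Shibata \cite{NS26}. Chen, Jiao and Voegtli \cite{CJV24} constructed $1$-complements of rank one Fano foliations on klt surfaces, and $\Qq$-complements, with no bound on the index, of algebraically integrable log Fano foliations on klt varieties. When $X$ is projective and $K_\Ff+B\equiv0$ the conjecture is a question about indices; see \cite{Per05,LLM23}, and \cite[\S3.2]{L+26} for an account of its solution in dimension three. We decide the case $\epsilon=0$ of Conjecture \ref{conj} for every $d$ and every rank from $1$ to $d-1$: it is true exactly in rank one.

\smallskip
\noindent\textbf{Complements in rank one.} Let $\varphi$ be Euler's function. In the first theorem $X$ is any normal variety and the coefficients of $B$ are arbitrary.

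\begin{thm}\label{thm:lc}
Let $(X/Z\ni z,\Ff,B)$ be an $\Rr$-complementary foliated triple with $\rk\Ff=1$, $d=\dim X\geq2$ and $e=\dim Z$. Then it has an $n$-complement for some $n$ with
\begin{equation}\label{eq:phi}
\varphi(n)\leq\max\{2(d-e),\,e-1\}.
\end{equation}
Conversely, whenever $0\leq e\leq d$ and $n$ satisfies \eqref{eq:phi}, there is such a triple which has an $m$-complement if and only if $n\mid m$.
\end{thm}

For surface germs \eqref{eq:phi} says that $n\in\{1,2\}$, which extends \cite[Theorem 1.2]{LMX24} to all boundaries. For threefold germs it says that $n\in\{1,2,3,4,6\}$. For projective surfaces it gives $\{1,2,3,4,5,6,8,10,12\}$, the list found by Pereira \cite{Per05} for foliations of Kodaira dimension zero.

We call $X/Z$ \emph{rational over $z$} if $R^jg_*\Oo_{\tilde X}$ vanishes at $z$ for all $j>0$, where $\tilde X$ is a resolution of $X$ and $g\colon\tilde X\to Z$ is the induced morphism. For a germ this means that $X$ has rational singularities. It also holds if $X$ is of Fano type over $Z$.

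\begin{thm}\label{thm:eps}
Let $\epsilon>0$ and let $(X/Z\ni z,\Ff,B)$ be an $(\epsilon,\Rr)$-complementary foliated triple with $\rk\Ff=1<\dim X$. Assume that $z$ is not the generic point of $Z$ and that $X/Z$ is rational over $z$. Then $\epsilon\leq1$, and the triple has an $(\epsilon,\lfloor1/\epsilon\rfloor)$-complement.
\end{thm}

This index depends neither on the dimension nor on the coefficients. It cannot be lowered, and rationality cannot be omitted (Example \ref{ex:eps}). For DCC coefficients we obtain a single index and monotonicity.

\begin{thm}\label{thm:dcc}
Fix $\epsilon\geq0$, $d\geq2$ and a DCC set $\Gamma\subset[0,1]$. There is an integer $N=N(\epsilon,d,\Gamma)$ with the following property. Let $(X/Z\ni z,\Ff,B)$ be an $(\epsilon,\Rr)$-complementary foliated triple of dimension $d$ with $\rk\Ff=1$ and $B\in\Gamma$. If $\epsilon>0$, assume that $X/Z$ is rational over $z$, or that $z$ is the generic point of $Z$, or that $d=2$ and $-K_\Ff$ is big over $Z$. Then the triple has an $(\epsilon,N)$-complement, which can be chosen monotonic if $\bar\Gamma\subset\Qq$.
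\end{thm}

\begin{cor}\label{cor:surface}
Conjecture \ref{conj} holds in dimension two.
\end{cor}

\noindent\textbf{The local index theorem.} As in \cite{LMX24}, monotonic complements bound Cartier indices.

\begin{cor}\label{cor:index}
Let $\Gamma\subset[0,1]$ be a DCC set with $\bar\Gamma\subset\Qq$, and let $(X\ni x,\Ff,B)$ be a rank one foliated germ of dimension $d\geq2$ with $B\in\Gamma$ and $\mld(X\ni x,\Ff,B)=a\geq0$. If $a>0$, assume that $X$ has rational singularities. Then $N(a,d,\Gamma)(K_\Ff+B)$ is Cartier near $x$.
\end{cor}

\noindent\textbf{Unboundedness in higher rank.} The restriction to rank one is necessary.

\begin{thm}\label{thm:counter}
Let $2\leq r\leq d-1$ and $k\geq3$. There are a smooth variety $X$ of dimension $d$, a contraction $X\to Z$, a closed point $z\in Z$ and a smooth algebraically integrable foliation $\Ff$ of rank $r$ on $X$ such that $(X/Z\ni z,\Ff,0)$ has a $k$-complement, but has no $n$-complement unless $k\mid 2n$. Hence Conjecture \ref{conj} is false for $\epsilon=0$ and $\Gamma=\{0\}$.
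\end{thm}

\noindent\textit{Sketch of the paper.} Section \ref{sec:prelim} gives a criterion for log canonicity and reduces to $\Qq$-factorial varieties. No resolution of foliation singularities is used. Section \ref{sec:rankone} describes rank one triples with $K_\Ff+\Delta\sim_\Rr0$ in three cases, using algebraic groups, invariant theory and the flat geometry of the leaves, respectively. Section \ref{sec:proofs} proves the rank one theorems and their sharpness. Section \ref{sec:counter} proves Theorem \ref{thm:counter}, by twisting a family of plane curve singularities with a Hamiltonian vector field.

\section{Preliminaries}\label{sec:prelim}

\subsection{Foliations and complements}
We follow the notation of \cite{LMX24}. In a foliated triple $(X/Z\ni z,\Ff,B)$ we take $X\to Z$ to be a contraction of normal quasi-projective varieties, as in \cite{CH21}. The point $z$ need not be closed, $B\geq0$, and $K_\Ff+B$ is $\Rr$-Cartier. We take $Z$ affine and shrink it freely around $z$. The non-invariant part of a divisor $D$ is denoted by $D^{\ninv}$.

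For a prime divisor $E$ over $X$ put $A_B(E)=a(E,\Ff,B)+\epsilon_\Ff(E)$, where $\epsilon_\Ff(E)$ is $0$ if $E$ is invariant and $1$ otherwise. We extend $A_B$ homogeneously to divisorial valuations. The triple is \emph{$\epsilon$-lc} if $A_B(E)\geq\epsilon$ for all $E$ with centre $\bar z$ on $Z$. Put
\[
[b]_n=\min\{n,\lfloor(n+1)b\rfloor\},
\]
and apply this to divisors coefficientwise. An $\epsilon$-lc triple $(X/Z\ni z,\Ff,B^+)$ is an \emph{$(\epsilon,\Rr)$-complement} if $B^+\geq B$ and $K_\Ff+B^+\sim_\Rr0$ near $z$. It is an \emph{$(\epsilon,n)$-complement} if $nB^+\geq[B]_n$ and $n(K_\Ff+B^+)\sim0$ near $z$, and it is \emph{monotonic} if $B^+\geq B$. We omit $\epsilon$ when it is $0$.

Until Section \ref{sec:counter}, all foliations have rank one. For a nonzero derivation $\partial$ of $\Cc(X)$ and a divisorial valuation $v$, put
\[
v(\partial)=\min_{h\neq0}v(\partial h/h),\qquad v(h\partial^{\otimes n})=v(h)+nv(\partial).
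\]
For $v=\ord_E$ this is the order of $\partial$ as a section of $T(-\log E)$, so it is unchanged under finite field extensions. If $s$ is a section of $-nK_\Ff$ with $\Div s=n\Delta$, then
\begin{equation}\label{eq:A}
A_\Delta(v)=-v(s)/n .
\end{equation}
In particular, complements push forward along birational morphisms over $Z$.

We use Seidenberg's theorem \cite{Sei66} that derivations extend to normalizations, and the following result.

\begin{thm}[{\cite{BM16}, \cite[Theorems 1.1 and 1.3]{CP19}}]\label{thm:CP}
Let $\mathcal G$ be a rank one foliation on a normal projective variety $V$.
\begin{enumerate}
\item If $-K_{\mathcal G}\sim_\Qq D$ with $D\geq0$ and $D\neq0$, then the general leaves of $\mathcal G$ are rational curves.
\item If $(V,\Theta)$ is an lc pair with rational coefficients and $K_V+\Theta$ is pseudo-effective, then $K_{\mathcal G}+\Theta^{\ninv}$ is pseudo-effective.
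\end{enumerate}
\end{thm}

The cited theorems concern smooth pairs; one applies them on a log resolution and pushes forward.

\subsection{Log canonical singularities}

\begin{lem}\label{lem:rees}
Let $(\Oo,\pp)$ be the local ring of a normal variety at a non-generic point, and let $\partial\neq0$ be a derivation of $\Oo$. In each case below there is a divisorial valuation $v$ centred at $\pp$ with the stated property.
\begin{enumerate}
\item If $\partial\pp\subset\pp$: $v(\partial)\geq0$.
\item If $\partial\Oo\subset\pp$ and $\partial$ is nilpotent on $\pp/\pp^2$: $v(\partial)>0$.
\item If $h_1,\dots,h_l\in\Oo$ and $\partial^jh_i\in\pp$ for $0\leq j<k_i$: $v(\partial)\geq-1$ and $v(h_i)\geq k_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Give positive integer weights to finitely many generators of $\pp$, and let $\fa_j$ be generated by the monomials of weight at least $j$. Suppose that $\partial\fa_j\subset\fa_{j+c}$ for all $j\in\Zz$. Then $T^{-c}\partial$ is a derivation of the normalization of $\bigoplus_j\fa_jT^{-j}$. It kills $T$, so it preserves every height one prime containing $T$. Such a prime gives a Rees valuation $v$, which we scale so that $v(T)=1$. Then $v(\fa_j)\geq j$ and $v(\partial)\geq c$.

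For (1), take all weights equal to $1$ and $c=0$. For (2), choose generators $x_1,\dots,x_m$ with $\partial x_i\in(x_{i+1},\dots,x_m)+\pp^2$, give $x_i$ weight $m+i$, and take $c=1$. For (3), give weight $1$ to generators of $\pp$ and weight $k_i-j$ to $\partial^jh_i$, and take $c=-1$.
\end{proof}

Let $Y$ be $\Qq$-factorial and $y\in Y$ a closed point. The \emph{chart} at $y$ is the index one cover of $K_\Ff$ near $y$, say with group $\mu_r$. On it $\Ff$ has a generator $\partial$ on which $\mu_r$ acts faithfully, and $A_\Delta(v)=-v(\partial)-v(\Delta)$. Let $\Sigma\subset Y$ be the closed set of points where $\partial\Oo\subset\mm_y$.

If $y\notin\Sigma$, the chart is analytically a product $\Dd\times W$, and $\Ff$ is tangent to the discs $\Dd\times\{w\}$, which we call \emph{plaques}. For $D\geq0$ let $\beta_y(D)\in[0,\infty]$ be the multiplicity at $y$ of the restriction of $D$ to the central plaque. If $D$ is prime and $\beta_y(D)$ is finite, then $D$ is defined on the chart by a Weierstrass polynomial, since $W$ is normal. So $\beta_y(D)$ is then an integer. For $\Delta=0$ the next criterion is due to McQuillan and Panazzolo \cite{MP13}.

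\begin{lem}\label{lem:lc}
Let $Y$ be $\Qq$-factorial and $\Delta\geq0$. Then $(Y,\Ff,\Delta)$ is lc at a closed point $y$ if and only if
\begin{enumerate}
\item[(a)] $y\in\Sigma\setminus\Supp\Delta$ and $\partial$ is not nilpotent on $\mm_y/\mm_y^2$, or
\item[(b)] $y\notin\Sigma$ and $\beta_y(\Delta)\leq1$.
\end{enumerate}
The set of points of the scheme $Y$ at which the triple is lc is open.
\end{lem}

\begin{proof}
Let $v$ be centred at $y$. In case (a), $v(\partial)>0$ would give $v(\partial^jh)\to\infty$ for all $h$. By Izumi's theorem $\partial$ would be nilpotent on $\mm_y/\mm_y^2$. In case (b) we have $v(\partial)<0$. If $\partial^kh$ is a unit then $v(h)\leq-kv(\partial)$. Hence $A_\Delta(v)\geq-v(\partial)(1-\beta_y(\Delta))\geq0$.

The closed points satisfying neither (a) nor (b) form a constructible set. Suppose that it contains the general point of a subvariety $V$. Then $V\subset\Sigma\cap\Supp\Delta$, or $V\subset\Sigma$ and $\partial$ is generically nilpotent on the conormal sheaf of $V$, or $V\not\subset\Sigma$ and $\beta_y(\Delta)>1$ for general $y\in V$. The three parts of Lemma \ref{lem:rees} show, respectively, that $V$ is the centre of a divisor $E$ with $A_\Delta(E)<0$.

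It remains to see that the triple is then not lc at any point of $V$. Take a smooth model on which $E$ is smooth, and a point of $E$ above the given point. The monomial valuation there with weight $M$ on $E$ and weight $1$ on the other parameters has $A_\Delta\leq MA_\Delta(E)+O(1)$, which is negative for large $M$.
\end{proof}

\subsection{$\Qq$-factorial models}

\begin{prop}\label{prop:model}
For any rank one foliated triple $(X,\Ff,\Delta)$ there is a projective birational morphism $\pi\colon Y\to X$ with $Y$ $\Qq$-factorial and $\pi^*(K_\Ff+\Delta)=K_{\Ff_Y}+\Delta_Y$, $\Delta_Y\geq0$.
\end{prop}

\begin{proof}
Take a log resolution of $X$ with its reduced exceptional divisor, and run the MMP for this pair over $X$ with scaling of an ample divisor. After finitely many steps we reach a $\Qq$-factorial dlt pair $(Y,E)$, with $E$ the reduced exceptional divisor, such that $K_Y+E$ is a limit of movable divisors over $X$ \cite[Theorem 2.3]{Fuj11}. Write
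\[
K_{\Ff_Y}+E^{\ninv}+\pi_*^{-1}\Delta=\pi^*(K_\Ff+\Delta)+G.
\]
We show that $G\leq0$. If not, the negativity lemma \cite[Lemma 3.6.2]{BCHM10} gives a component $S$ of $E$ covered by contracted curves on which $G$ is negative. So it is enough to show that $(K_{\Ff_Y}+E^{\ninv})|_S$ is pseudo-effective over $X$ for every $S$. If $S$ is not invariant, this holds because $(K_{\Ff_Y}+S)|_S$ is $\Qq$-linearly equivalent to the effective tangency divisor.

Let $S$ be invariant, with restricted foliation $\Ff_S$. Write $(K_Y+E)|_S=K_S+\Theta$ and $(K_{\Ff_Y}+E^{\ninv})|_S=K_{\Ff_S}+\Theta'$. We claim that $\Theta'\geq\Theta^{\ninv}$. Near a general point of a prime divisor $Q\subset S$, the triple $(Y,S,Q)$ is a cyclic quotient, of order $a$ say, of a smooth triple $(\tilde Y,\tilde S,\tilde Q)$. Let $k$ be the order of vanishing along $\tilde Q$ of the restriction to $\tilde S$ of a generator of the foliation. Let $l$ be the multiplicity of $E^{\ninv}|_{\tilde S}$ along $\tilde Q$. The coefficient of $Q$ in $\Theta'$ is $(k+l)/a\geq0$ if $Q$ is $\Ff_S$-invariant, and $1-(1-k-l)/a$ otherwise. In the second case it is at least $1$ if $k\geq1$. If $k=0$, the generator is transverse to $\tilde Q$, so $S$ is the only invariant divisor containing $Q$, and $\Theta'$ and $\Theta$ have the same coefficient. This proves the claim.

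If $\Ff_S$ is not tangent to the fibres of $S\to\pi(S)$, the differential of a function on $\pi(S)$ shows that $K_{\Ff_S}$ is effective on the general fibre. Otherwise apply Theorem \ref{thm:CP}(2) to a very general fibre, on which $K_S+\Theta$ is pseudo-effective.
\end{proof}

\section{Foliations of rank one}\label{sec:rankone}

In this section $f\colon Y\to Z$ is a contraction, $Y$ is $\Qq$-factorial of dimension $d\geq2$, $e=\dim Z$, the point $z$ is closed, and $F=f^{-1}(z)$. We fix an lc triple $(Y,\Ff,\Delta)$ with
\[
K_\Ff+\Delta\sim_\Rr0,\qquad \Delta=\sum\delta_iD_i,\qquad\delta_i>0,
\]
where the $D_i$ are distinct prime divisors meeting $F$. They are not invariant. We call $\Ff$ \emph{vertical} if it is tangent to the fibres of $f$. For integers $n\geq1$ and $\nu_i\geq0$, we say that $(n;\nu_i)$ is \emph{realized} if, near $z$, some section $s^+$ of $-nK_\Ff$ has $\Div s^+\geq\sum\nu_iD_i$ and $(Y,\Ff,\frac1n\Div s^+)$ is lc.

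\begin{rem}\label{rem:rational}
Let $(\delta_i')$ be a rational point close to $(\delta_i)$ in the smallest rational affine space containing it. Then $K_\Ff+\sum\delta_i'D_i\sim_\Qq0$. For all integers $k_i\geq0$ and $a\in\{1,2\}$, the numbers $\sum k_i\delta_i-a$ and $\sum k_i\delta'_i-a$ have the same sign. By Lemma \ref{lem:lc} the new triple is lc. The three propositions below involve the $\delta_i$ only through these signs. So in their proofs we assume that $m\Delta=\Div s$ for a section $s$ of $-mK_\Ff$.
\end{rem}

\subsection{Integral boundaries}

\begin{prop}\label{prop:integral}
Suppose that $\Delta$ is integral, and let $n$ be the least positive integer with $n(K_\Ff+\Delta)\sim0$ near $z$. Then either $n$ satisfies \eqref{eq:phi}, or $\Ff$ is not vertical and there is a monotonic $1$-complement.
\end{prop}

\begin{proof}
We may assume that $n>1$. Let $Y'\to Y$ be the index one cover of $K_\Ff+\Delta$, with group $\langle\sigma\rangle$. It carries a regular vector field $\xi$ with $\Div\xi^{n}=n\Delta$ on $Y$, on which $\sigma$ acts by a primitive $n$-th root of unity. By \eqref{eq:A}, $v(\xi)\leq0$ for all $v$. The ring
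\[
R=H^0(Y',\Oo_{Y'})\otimes\Oo_{Z,z}=\bigoplus_{j=0}^{n-1}f_*\Oo_Y(j(K_\Ff+\Delta))_z
\]
has no homogeneous unit of nonzero degree, by the minimality of $n$. So $R$ is local, say with maximal ideal $\mm$, and the fibre $F'$ of $Y'$ over $z$ is connected.

If $\xi\mm\not\subset\mm$, there is an eigenfunction $t\in\mm$ such that $\xi t$ is a unit, hence invariant. Then $t\xi$ descends to $Y$, and $v(t\xi)\leq v(\xi t)=0$ for all $v$ over $z$. This is a monotonic $1$-complement, and $\Ff$ is not vertical.

Suppose that $\xi\mm\subset\mm$. Then $\xi$ acts on the projective schemes $F_k\subset Y'$ defined by $\mm^k$, $k\geq2$. Let $G_k\subset\operatorname{Aut}^0(F_k)$ be the Zariski closure of its flow. This is a connected commutative algebraic group; see \cite{Bri17} for the structure theory used below. Restriction $G_{k+1}\to G_k$ is surjective with unipotent kernel. So all $G_k$ have the same maximal torus $T$, and their largest anti-affine subgroups surject onto each other. Conjugation by $\sigma$ preserves $G_k$. If $\Phi_n$ is the cyclotomic polynomial, then $\Phi_n(\sigma)$ kills the flow of $\xi$, hence all of $G_k$. Thus a nontrivial $\sigma$-stable subquotient of $G_k$ has dimension at least $\varphi(n)$ if it is a torus, and at least $\varphi(n)/2$ if it is an abelian variety.

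We use two observations. First, a torus of dimension $l$ acting with finite kernel on a complete local domain gives $l$ derivations which are linearly independent over that domain: evaluate them on weight vectors with independent weights. Second, a compatible system of elements of $\operatorname{Lie}G_k$ is an element of $H^0(T_{Y'})\otimes\hat R$, by the theorem on formal functions. If it is nonzero, it is nonzero on $\hat\Oo_{Y',q}$ for every $q\in F'$, because $Y'\times_R\hat R$ is integral. If it kills $R$, it lies in $T_{Y'/Z}\otimes\hat\Oo_{Y',q}$, a module of rank $d-e$.

\emph{Case 1: $T$ acts nontrivially on $\hat R=\varprojlim H^0(\Oo_{F_k})$.} Take a weight vector $h$ of nonzero weight. Then $\prod_{j=0}^{n-1}\sigma^jh$ is a nonzero non-unit of weight zero. The derivations of $\hat R$ which kill it form a module of rank $e-1$, so $\varphi(n)\leq e-1$.

\emph{Case 2: $T\neq1$ acts trivially on $\hat R$.} Apply both observations at a $T$-fixed point $q\in F'$. We get $\varphi(n)\leq\dim T\leq d-e$.

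\emph{Case 3: some $G_k$ is not affine.} Let $g$ be the dimension of its largest abelian quotient, and $G'$ its largest anti-affine subgroup. An anti-affine group fixing $q\in F'$ acts trivially on all jets at $q$. So its fixed points are open and closed in $F_k$, and it is trivial. Hence the stabilizer of $q$ in $G'$ is affine, and the orbit $G'q$ has dimension at least $g$. Anti-affine groups act trivially on $H^0(\Oo_{F_k})$. Lifting, we obtain $g$ formal vector fields which kill $R$ and are independent at $q$. Thus $\varphi(n)\leq2g\leq2(d-e)$.

In the remaining case $G_2$ is unipotent. It has a fixed point $q\in F'$, and $\xi$ is nilpotent on $\mm_q/\mm_q^2$. Lemma \ref{lem:rees}(2) gives $v(\xi)>0$ for some $v$, a contradiction.
\end{proof}

\subsection{Vertical foliations}
Call a section of $T_{\Pp^1}^{\otimes n}$ \emph{lc} if it is nonzero and all its zeros have order at most $n$.

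\begin{prop}\label{prop:vertical}
Suppose that $\Ff$ is vertical and $\Delta\neq0$. There are effective integral divisors $C_i$ on $\Pp^1$ and a subgroup $H\subset\mathrm{PGL}_2(\Cc)$ preserving each $C_i$ such that:
\begin{enumerate}
\item $\Theta=\sum\delta_iC_i$ has degree at most $2$ and coefficients at most $1$;
\item either $H$ is finite and $\lfloor\Theta\rfloor=0$, or $H$ preserves $\{0,\infty\}$ and $\Supp\Theta\subset\{0,\infty\}$;
\item if there is an $H$-invariant lc section $s_0$ of $T_{\Pp^1}^{\otimes n}$ with $\Div s_0\geq\sum\nu_iC_i$, then $(n;\nu_i)$ is realized.
\end{enumerate}
\end{prop}

\begin{proof}
The $D_i$ dominate $Z$, since they are not invariant. By Theorem \ref{thm:CP}(1) the general leaves are rational curves. So $\Cc(Y)=K(C)$, where $K\supset\Cc(Z)$ is the field of first integrals and $C$ is a smooth conic over $K$. The non-invariant divisors over $Y$ are the closed points of $C$. Every other divisorial valuation $v$ restricts to a divisorial valuation $w$ of $K$, and extends to the Gauss valuation of $\bar K(t)$ for some coordinate $t$ on $C_{\bar K}$. For a Gauss valuation $v(\partial_t)=0$.

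A closed point $E$ of $C$ has $A_\Delta(E)\leq1$. Indeed, on a chart with ring $\Oo$ containing the centre of $E$, the derivation $\partial$ preserves the one-dimensional ring $K\cdot\Oo$, hence its normalization, so $\ord_E(\partial)\geq-1$. Therefore $s$ is a regular section of $T_C^{\otimes m}$. Its divisor is $m\sum\delta_jE_j$ with $0<\delta_j\leq1$, where the $E_j$ are the $D_i$ together with some exceptional divisors.

Let $G=\mathrm{PGL}_2$ act on $P=\prod_j|\Oo_{\Pp^1}(\deg E_j)|$. Polarize $P$ by the pullback $L$ of $\Oo(1)$ under the finite map $x\mapsto m\sum\delta_jx_j\in|T_{\Pp^1}^{\otimes m}|$. As for binary forms, $x$ is semistable if and only if $\sum\delta_jx_j$ has coefficients at most $1$. On a closed orbit of $P^{ss}$, either all coefficients are less than $1$ and the stabilizer is finite, or the support consists of two points. A coordinate on $C_{\bar K}$ turns $(E_j)$ into a point $p\in P^{ss}(\bar K)$, and $s$ into a point of $L^{-1}$ above $p$. By semistable reduction, for each $w$ there is a coordinate in which $p$ has semistable reduction at $w$.

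For $I\in H^0(P,L^{a})^G$ the value $I(s)$ does not depend on the coordinate, so it lies in $K$. If $v$ is the valuation of an invariant prime divisor on $Y$, then $v(s)=0$, so $v(I(s))\geq0$. Thus $I(s)\in\Oo(Y)=\Oo(Z)$. Now take $w$ centred at $z$ and a coordinate with semistable reduction. Its Gauss valuation has $v(s)\leq0$, so $w(I(s))\leq0$ for some $I$ of positive degree, and this $I(s)$ is a unit at $z$. So, after shrinking $Z$, the point $p$ defines a morphism $\mu\colon Z\to P^{ss}/\!\!/G$. Choose $x$ in the closed orbit above $\mu(z)$. Let $H$ be its stabilizer and put $C_i=x_i$. Then (1) and (2) hold.

Let $s_0$ be as in (3). The spaces $H^0(T_{\Pp^1}^{\otimes n}(-\sum\nu_ix'_i))$, for $x'\in P$, form a $G$-equivariant vector bundle, and $s_0$ defines an invariant section over the orbit $Gx$. As $G$ is reductive, it extends to an invariant section $\tilde s$ over a saturated affine neighbourhood $P_0$ of $x$. The locus where $\tilde s$ is not lc is closed, invariant and disjoint from $Gx$, so we may assume that it is empty. Shrink $Z$ so that $\mu(Z)\subset P_0/\!\!/G$. Then $s^+=\tilde s(p)$ does not depend on the coordinate. It is therefore an lc section of $T_C^{\otimes n}$ defined over $K$, vanishing to order at least $\nu_i$ at $D_i$.

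Let $w$ have a centre on $Z$, and take a coordinate with semistable reduction. The reduction of $p$ lies in $P_0$, so $s^+=Q(t)\partial_t^n$ is integral and has lc reduction. Hence $v(s^+)=0$ for the Gauss valuation. Up to an integral change of coordinate, any other divisorial valuation $v'$ above $w$ is the Gauss valuation of $t/b$ with $w(b)>0$, and
\[
v'(s^+)\leq(\ord_0\bar Q-n)\,w(b)\leq0 .
\]
Finally, let $v$ come from an invariant prime divisor on $Y$, and write it as a Gauss valuation. Then $v(s)=0$. If the reduction of $s$ had a zero of order greater than $m$, say at $t=0$, then $v'(s)>0$ for small $w(b)>0$, contradicting log canonicity. So this coordinate has semistable reduction, and $v(s^+)=0$. Thus $s^+$ is regular on $Y$ and realizes $(n;\nu_i)$.
\end{proof}

\subsection{Non-vertical foliations}
Let $F^{\inv}\subset F$ be the closed set defined on the charts by the functions $\partial^jg$, for $g\in\mm_z$ and $j\geq0$. It consists of $F\cap\Sigma$ and of the points whose plaque lies in $F$.

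\begin{prop}\label{prop:disc}
Suppose that $\Ff$ is not vertical and that $I=\{i\mid\delta_i<1\}$ is nonempty. There are positive integers $k_i$, $i\in I$, with $\sum_Ik_i\delta_i\leq1$, such that $(n;\nu_i)$ is realized whenever $\sum_Ik_i\nu_i\leq n$ and $\nu_i\leq n$ for $i\notin I$.

If $\beta_y(\Delta)<1$ for some $y\in F\setminus F^{\inv}$, then $\lfloor\Delta\rfloor=0$, $\sum k_i\delta_i<1$, and $D_i\sim-k_iK_\Ff$ near $z$.
\end{prop}

\begin{proof}
Put $\Delta'=\bigcup_ID_i$. By Lemma \ref{lem:lc} the sets $\Delta'$, $\lfloor\Delta\rfloor$ and $\Sigma$ are pairwise disjoint. Let $\eta=s^{-1/m}$. It is a multivalued $1$-form along the leaves, and $|\eta|$ is a flat metric on them with cone points along $\Delta'$. We will put $\eta$ in a polynomial normal form near $\Delta'$, and then spread the normal form to a neighbourhood of $F$ along geodesics.

\medskip
\noindent\textbf{Step 1.} \emph{There is $\beta\in(0,1]$ with $\beta_y(\Delta)=\beta$ for all $y\in F\setminus F^{\inv}$, and $F^{\inv}=\emptyset$ if $\beta<1$.}

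If no $y\in F\setminus F^{\inv}$ has $\beta_y(\Delta)<1$, take $\beta=1$. Otherwise let $C\subset F$ be an irreducible curve through such a point $y$. Let $h$ be a local equation of an effective Cartier divisor $D$, and suppose that $j$ is least with $\partial^jh|_C\neq0$. Then $\partial^jh|_C$ transforms as a section of $(D+jK_\Ff)|_C$. So $(D+jK_\Ff)\cdot C\geq0$, with equality only if $\partial^jh$ has no zero on $C$.

Apply this to some $g\in\mm_z$ which does not vanish on the plaque through $y$. Here $j\geq1$, so $K_\Ff\cdot C\geq0$. Apply it also to a Cartier multiple of $\Delta$. This gives $(\beta_C-1)K_\Ff\cdot C\geq0$, where $\beta_C<1$ is the general value of $\beta_\bullet(\Delta)$ on $C$. Hence both inequalities are equalities. So $C\cap F^{\inv}=\emptyset$ and $\beta_\bullet(\Delta)$ is constant on $C$. The claim follows, since $F$ is connected and meets $\Delta$.

\medskip
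\noindent\textbf{Step 2.} \emph{A leaf $\ell^\circ$ which lies in a fibre of $f$ and meets $\Delta$ is an orbifold $\Cc/\mu_r$. On $\Cc$ we have $s=P(t)\partial_t^m$, with $P$ a polynomial of degree $m$.}

Similar descriptions of $K_\Ff$-negative leaves occur in \cite{McQ} and \cite{CS20}. Let $\ell$ be the Zariski closure of $\ell^\circ$. On the charts $\partial$ lifts to the normalization of $\ell$. So $s$ restricts to a nonzero regular section of $-mK_{\Ff_\ell}$ on the normalization, vanishing over $\Delta$. By Theorem \ref{thm:CP}(1) the general leaves of $\Ff_\ell$ are rational curves. As one leaf is Zariski dense, $\ell$ is itself a rational curve.

The divisor $\frac1m\Div(s|_\ell)$ on $\Pp^1$ has degree $2$. Its coefficient is at least $1$ at a point above $\Sigma$. At any other point $y$, whose chart has order $r_y$, it is $1-1/r_y+\beta_y(\Delta)/r_y$. Since $\ell$ meets $\Delta$, at most one point lies above $\Sigma$.

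Suppose that none does. Then $\sum(1-1/r_y)<2$, so the orbifold $\ell$ has finite fundamental group, and its holonomy is finite. The holonomy invariant functions on a transversal extend to first integrals near $\ell$ whose common zero set is $\ell$. Hence the nearby leaves are compact, and $\Ff$ is vertical, a contradiction. So exactly one point lies above $\Sigma$, say above $q$. Then $\sum(1-1/r_y)<1$, so $\ell^\circ=\Cc/\mu_r$, and $b=\deg P/m$ satisfies $0<b\leq1$.

Suppose that $b<1$. Let $\hat\Oo$ be the complete local ring of the chart at $q$, and $\pp$ the prime of a branch of $\ell$. Embed $\hat\Oo/\pp$ in some $\Cc[[t^{-1/a}]]$. There $\partial$ is a unit times $t^b\partial_t$. Let $\mathcal I$ be the ideal of $\ell$ on the charts, and fix $j\geq0$. The sheaf $\mathcal I^j/\mathcal I^{j+1}$ defines a finite free $\Cc[t]$-module $M$, on which $\Ff$ induces a connection $\nabla_{\partial_t}$. The image of $\pp^j$ generates a $\partial$-stable lattice in $M\otimes\Cc((t^{-1/a}))$. Measure degrees in $t$ with respect to this lattice. They are bounded below on $M\setminus\{0\}$, and $\nabla_{\partial_t}$ lowers them by at least $b>0$. So $\nabla_{\partial_t}$ is locally nilpotent on $M$, and $M$ has a flat basis. In that basis $\partial$ lowers the degrees of coefficients by at least $1-b>0$. Hence $\partial$ is topologically nilpotent on the submodule $\pp^{(j)}/\pp^{(j+1)}$ of $M\otimes\Cc((t^{-1/a}))$. By Chevalley's lemma $\pp^{(j)}\subset\mm_q^2$ for large $j$. So $\partial$ is nilpotent on $\mm_q/\mm_q^2$, contradicting Lemma \ref{lem:lc}. Thus $b=1$.

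\medskip
\noindent\textbf{Step 3.} \emph{A normal form.} Near a single point this is the normal form of Kostov and Lando \cite{Kos84,Lan85}. We need it also on large discs, together with its uniqueness.

Let $F^\circ$ be the union of $F\cap\Delta'$ and of the leaves in $F$ which meet $\Delta'$. Every $y\in F^\circ$ has a neighbourhood $(\Dd\times W)/\mu_r$ whose plaques meet $\Delta$ only in $\Delta'$, with total multiplicity $\beta$. If $y\notin F^{\inv}$, take a small chart. If $y\in\ell^\circ$, take for $\Dd$ a large disc in the cover $\Cc$ of $\ell^\circ$, and use Reeb stability.

After shrinking $W$, there is an annulus in $\Dd$ surrounding the poles of $\eta$ on all plaques, on which we can write
\[
\eta=c(w)\,\tau^{-\beta}d\tau
\]
for a holomorphic fibre coordinate $\tau$. If $\beta=1$, let $2\pi ic$ be the period of $\eta$, and put $\tau=\exp\int\eta/c$. If $\beta<1$, let $\tau^{1-\beta}$ be the unique primitive of $\eta$ which has the same multiplicative monodromy as $\eta$. In both cases $\tau$ is a coordinate on the central annulus, hence on the nearby ones. It is unique up to a factor depending on $w$.

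Cut each plaque along a circle $|\tau|=\mathrm{const}$, and glue in the exterior of this circle in the $\tau$-sphere. We obtain a smooth family of rational curves over $W$, which is locally trivial. The form $\eta$ extends to it with a pole of order $2-\beta$ at infinity. Hence there is a fibre coordinate $t$ with
\begin{equation}\label{eq:normal}
\eta=c(w)\prod_{i\in I}P_i(t,w)^{-\delta_i}\,dt,
\end{equation}
where $c$ is a unit and $P_i$ is a monic polynomial of degree $k_i$ defining $D_i$. We have $\sum k_i\delta_i=\beta$. Translate $t$ so that the roots, weighted by the $\delta_i$, have barycentre $0$. Then $t$ is unique up to a factor depending on $w$. So the following objects descend to $Y$:
\[
D_0=\{t=0\},\qquad \xi_0=t\partial_t,\qquad u_i=P_i/t^{k_i}.
\]

They do not depend on the choices. Indeed, take two nested embedded discs in a leaf, each of total multiplicity $\beta$ and bounded by a level curve of its own $|\tau|$. The formulas above continue $\tau$ over the annulus between them, and by the argument principle $\tau$ maps it isomorphically onto a round annulus. So both discs give the same sphere. Now let $y'\in F$ be close to $y$. If $y'\notin F^{\inv}$, then by Step 1 all poles on its plaque are at $y'$. Otherwise its plaque lies in a leaf in $F$ which meets $\Delta'$. In either case $y'\in F^\circ$, and the disc at $y'$ can be chosen inside, respectively around, that plaque. As general plaques are embedded in $Y$, the constructions at $y$ and $y'$ agree near $y'$. Thus $D_0$, $\xi_0$ and the $u_i$ are defined on a neighbourhood of $F^\circ$, where the $k_i$ are locally constant.

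\medskip
\noindent\textbf{Step 4.} \emph{The $k_i$ are constant, and $\xi_0$ and the $u_i$ extend to an analytic neighbourhood of $F$, with}
\begin{equation}\label{eq:divs}
\Div\xi_0=D_0+\lfloor\Delta\rfloor,\qquad\Div u_i=D_i-k_iD_0 .
\end{equation}

If $\beta<1$, then $F^\circ=F$ and there is nothing to prove. Let $\beta=1$. Regard \eqref{eq:normal} as a form on the whole $t$-plane, the \emph{model} of the plaque. Let $\rho$ be the largest modulus of a root, and scale $\tau$ so that $\tau/t\to1$ at infinity. There is an absolute constant $C$ such that, for $|\tau|>C\rho$, the coordinate $t$ is a univalent function of $\tau$ with $|t|>2\rho$. There $u_i\neq0$ and $u_i=1+O(\rho/|\tau|)$.

The \emph{core} of a plaque is the complement of $\{|\tau|>2C\rho\}$. It is a closed disc if $\rho>0$ and a point if $\rho=0$. Let $\Kk$ be the union of the cores, $\mathcal S$ the union of the boundary circles of the disc cores, and $\mathcal P$ the set of point cores. Then $\partial\Kk=\mathcal S\cup\mathcal P$ and $\partial\Kk\cap\Delta'=\mathcal P$. Embed $Z$ in an affine space with origin $z$, and put $U_\alpha=\{\|f\|<\alpha\}$. Every core meets $\Delta'$, and a core meeting $F$ lies in $F$. Hence $\Kk\cap F$ is compact. After shrinking the neighbourhood of $F^\circ$, we can fix $\alpha$ such that $\Kk$ is closed near $\bar U_\alpha$, contains $\Delta'\cap\bar U_\alpha$, and contains the whole core through each of its points in $\bar U_\alpha$.

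\smallskip
(i) \emph{For any $l>0$ there is a connected neighbourhood $U$ of $F$ such that every leafwise path of $|\eta|$-length at most $l$ starting in $U$ stays in $U_{\alpha/2}$.}

The field $s^{1/m}$ is locally bounded on the charts. So if the claim fails, the Arzel\`a--Ascoli theorem gives a path which starts in $F$, leaves $F$, and has velocity a bounded multiple of $s^{1/m}$. It cannot leave at a point of $F^{\inv}$, by Gronwall's inequality for generators of the $\partial$-stable ideal defining $F^{\inv}$. At any other point of $F$ it is confined to the plaque, on which $s^{1/m}$ vanishes to order $\beta=1$. So it cannot leave there either.

We fix such a $U$ for $l=2\pi\sup_{\Kk\cap\bar U_\alpha}|c|$.

For $a\in\mathcal S\cap U_\alpha$ and $|\re\zeta|$ small, let $\Phi_a(\zeta)$ be the point of its plaque with $\tau=e^\zeta\tau(a)$. This is a $2\pi i$-periodic integral curve of a branch of $c(a)s^{1/m}$. Off $\Delta'$ such branches are holomorphic vector fields on the charts. Call $(a,x)$, with $x\geq0$, \emph{admissible} if $\Phi_a$ continues, avoiding $\Delta'$, to a neighbourhood of the strip $0\leq\re\zeta\leq x$, maps $0<\re\zeta\leq x$ into $U_\alpha$, and maps $0<\re\zeta<x$ off $\Kk$.

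\smallskip
(ii) \emph{The map $(a,x)\mapsto\Phi_a(x)$ is injective on admissible pairs.}

If $\Phi_a(x)=\Phi_{a'}(x')$, then $\Phi_a(x+\zeta)=\Phi_{a'}(x'+\lambda\zeta)$ near $\zeta=0$, for some $\lambda\in\Cc^*$. Suppose that $\lambda\notin\Rr$. Continue this identity along the line $\lambda\zeta\in i\Rr$ until $\re(x+\zeta)$ is slightly negative. The left side is then in the interior of $\Kk$ and the right side is not, which is absurd. If $\lambda<0$, the two cores and the two strips form a compact leaf meeting $\Delta$. It lies in a fibre of $f$, contradicting Step 2. If $\lambda>0$, follow both curves backwards. They enter the interior of $\Kk$ at the same moment, so $a=a'$ and $x'=\lambda x$. Comparing $|\tau|/\rho$ near $a$ gives $\lambda=1$.

\smallskip
Put $\Omega=\{\Phi_a(x)\mid(a,x)\text{ admissible},\ x>0\}$. By (ii), $\Omega$ is disjoint from $\Kk$. It follows that admissibility is an open condition and that $\Omega$ is open. Moreover, suppose that $(a,x')$ is admissible for all $x'<x$ and that the strips lie in $\bar U_{\alpha/2}$. Then $(a,x)$ is admissible. Indeed, the curves could reach $\Delta'$ only at a point of $\mathcal P$, and such a point is at infinite distance.

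By (ii) we may define $u_i$, $c^m$ and $\xi_0$ at $\Phi_a(x)$ by their values in the model at $\tau=e^x\tau(a)$. They are holomorphic on $\Omega$. Set $u_i=1$ on $U\setminus(\Kk\cup\Omega)$. Near $\Kk\cap U$ this is the old function $u_i$: this is clear where $\rho>0$, and where $\rho=0$ both functions equal $1$, by continuity.

\smallskip
(iii) \emph{The $u_i$ are continuous at every $p\in U\setminus(\Kk\cup\Omega)$.}

Let $\Phi_{a_j}(x_j)\to p$. It is enough to show that $x_j\to\infty$. The circle $\Phi_{a_j}(x_j+i\Rr)$ has length at most $l$, so it lies in $U_{\alpha/2}$ by (i). By the maximum principle, so do the strip and the core which it bounds. Suppose that $x_j\to x<\infty$ and $a_j\to a$ along a subsequence. If $a\in\mathcal P$, then $\rho(a_j)\to0$, so $p=a\in\Kk$. If $a\in\mathcal S$, then continuous dependence and the remark following (ii) show that $(a,x)$ is admissible and $p=\Phi_a(x)$. Both conclusions contradict the choice of $p$.

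\smallskip
Rad\'o's theorem says that a continuous function which is holomorphic off its zero set is holomorphic. Applied to $u_i-1$ on the normal space $U\setminus D_0$, it shows that the $u_i$ are meromorphic on $U$. They are not all identically $1$. Otherwise, near a point of $\Delta'$, the divisor $\Delta$ would be a multiple of $D_0$ with coefficient $\beta=1$. So the complement of $(\Kk\setminus\mathcal P)\cup\Omega$ in $U$ lies in a proper analytic subset. The complement of this analytic subset is connected, so the $k_i$ are constant. They are positive because each $D_i$ meets $F$. The bounded functions $c^{\pm m}$ extend to $U$. Then so does $\xi_0$, since
\[
\xi_0^m=c^m\,s\prod_I u_i^{-m\delta_i}.
\]
The $u_i$ are units off $\Kk$, so \eqref{eq:divs} holds.

\medskip
\noindent\textbf{Step 5.} \emph{Conclusion.} The holomorphic section $\xi_0^n\prod_Iu_i^{\nu_i}$ of $-nK_\Ff$ has divisor
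\[
\sum_I\nu_iD_i+\Big(n-\sum_Ik_i\nu_i\Big)D_0+n\lfloor\Delta\rfloor .
\]
This divisor is disjoint from $\Sigma$, and by \eqref{eq:normal} it has $\beta_y\leq n$ at every $y\in F\setminus\Sigma$. Since $f$ is proper, the section is congruent modulo $\mm_z^{n+1}$ to an algebraic section $s^+$ of $f_*\Oo_Y(-nK_\Ff-\sum\nu_iD_i)$. Along $F$, the divisor of $s^+$ has the same two properties. By Lemma \ref{lem:lc}, $s^+$ realizes $(n;\nu_i)$.

If $\beta<1$, then $\lfloor\Delta\rfloor=0$ and $\xi_0^{k_i}u_i$ has divisor $D_i$. The same approximation gives $D_i\sim-k_iK_\Ff$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

Let $\Delta\geq B$ be an $(\epsilon,\Rr)$-complement. By Proposition \ref{prop:model} we may replace $X$ by a $\Qq$-factorial model $Y$, the divisor $\Delta$ by its crepant pullback, and $B$ by its strict transform. By Lemma \ref{lem:lc} we may assume that $(Y,\Ff,\Delta)$ is lc everywhere. Write $\Delta=\sum\delta_iD_i$ and $B=\sum b_iD_i$, where all $D_i$ meet the fibre over $z$. If $\epsilon=0$, the same lemma lets us replace $z$ by a closed point of $\bar z$.

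\subsection{Log canonical complements}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
If $\Delta$ is integral, apply Proposition \ref{prop:integral}. Otherwise it is enough to realize $(n;[\delta_i]_n)$ for some $n$ satisfying \eqref{eq:phi}.

Suppose that $\Ff$ is not vertical, and use Proposition \ref{prop:disc}. We have $\sum_Ik_i\lfloor2\delta_i\rfloor\leq1$, so that $n=1$ works, unless $\sum_Ik_i=2$ and $\delta_i=\frac12$ for all $i\in I$. In that case $n=2$ works.

Suppose that $\Ff$ is vertical, and use Proposition \ref{prop:vertical}. Now $d>e$, so every $n\in\{1,2,3,4,6\}$ satisfies \eqref{eq:phi}. First let $\Theta$ be supported on the $H$-stable set $\{0,\infty\}$. For even $n$ the section $s_0=(t\partial_t)^n$ is $H$-invariant. The inequality $\Div s_0\geq\sum[\delta_i]_nC_i$ can fail at $0$ only if all the $\delta_i$ occurring there lie in $\frac1{n+1}\Zz\cap(0,1)$. As $3,5,7$ are pairwise coprime, this excludes at most one $n\in\{2,4,6\}$. The same holds at $\infty$, so some $n$ remains.

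Now let $H$ be finite and $\lfloor\Theta\rfloor=0$. The crepant boundary on $\Pp^1/H$ has degree at most $2$. Below a point with ramification index $a$ and coefficient $b$ in $\Theta$, its coefficient is $1-(1-b)/a$. Every boundary of degree at most $2$ on $\Pp^1$ has an $n$-complement with $n\in\{1,2,3,4,6\}$ \cite[\S5]{Sho92}. The corresponding section has an order $o$ at the given point with $0\leq n-o<(n+1)(1-b)/a$. Its pullback $s_0$ is $H$-invariant and has order $n-a(n-o)$, which lies between $\lfloor(n+1)b\rfloor$ and $n$. So Proposition \ref{prop:vertical}(3) applies.

The converse is Example \ref{ex:sharp}.
\end{proof}

\subsection{$\epsilon$-lc complements}

\begin{prop}\label{prop:eps}
Let $\epsilon>0$ and suppose that $z$ is not the generic point of $Z$. Then $\Ff$ is not vertical. Assume moreover that $Y/Z$ is rational over $z$, or that $d=e=2$. Then there are positive integers $r$ and $k_i$ with
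\begin{equation}\label{eq:mld}
\sum k_i\delta_i+r\epsilon\leq1
\end{equation}
and with the following property. If $\sum k_i\nu_i+r\lceil N\epsilon\rceil\leq N$ for integers $\nu_i\geq0$ and $N\geq1$, then there is an $\epsilon$-lc triple $(Y/Z\ni z,\Ff,B^+)$ with $N(K_\Ff+B^+)\sim0$ and $NB^+\geq\sum\nu_iD_i$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rees}(1), no proper $\partial$-invariant subvariety of a chart has its generic point over $z$. The ideal of $\bar z$ and its derivatives define a closed set with invariant components, which therefore does not dominate $\bar z$. So $F^{\inv}=\emptyset$ for the fibre $F$ over a general closed point of $\bar z$, and $\Ff$ is not vertical. Apply Lemma \ref{lem:rees}(3) at a generic point of the fibre over $z$. It shows that $\beta_y(\Delta)<1$ for some $y\in F$. By Proposition \ref{prop:disc}, each $D_i$ is linearly equivalent to an integral multiple of $K_\Ff$, and $K_\Ff\sim_\Qq0$ near $z$. This is also true if $\Delta=0$.

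Let $r$ be the index of $K_\Ff$ over $z$ and $Y'\to Y$ its index one cover, with group $\langle\sigma\rangle$ and generator $\partial$ of the foliation. Define the local ring $(R,\mm)$ as in Proposition \ref{prop:integral}. Recall that eigenfunctions which are units are invariant. The pullback of $D_i$ is the divisor of an eigenfunction $h_i\in\mm$. We have $\partial\mm\not\subset\mm$, so there is an eigenfunction $t\in\mm$ such that $\partial t$ is a unit. Rescale $\partial$ so that $\partial t=1$. Let $k_i$ be least with $\partial^{k_i}h_i\notin\mm$; it exists by Lemma \ref{lem:lc}. Then $t\partial$, $t^r$ and $h_i/t^{k_i}$ are invariant. So, with $q=\lceil N\epsilon\rceil$, the section
\[
s^+=t^{\,N-rq-\sum k_i\nu_i}\prod h_i^{\nu_i}\cdot\partial^N
\]
descends to $Y$. Let $E$ be a divisor over $z$, and extend $v=\ord_E$ to $Y'$. Then $-v(\partial)\geq v(t)\geq1/r$ and $v(h_i)\leq-k_iv(\partial)$. Hence $-v(s^+)\geq-rq\,v(\partial)\geq q$, and $B^+=\frac1N\Div s^+$ is as required.

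It remains to prove \eqref{eq:mld}. Let $\tilde Y\to Y'$ be a functorial resolution, so that $\sigma$ and $\partial$ lift to it. We claim that $M^j=H^j(\tilde Y,\Oo_{\tilde Y})\otimes\Oo_{Z,z}$ vanishes for $j>0$. If $d=e=2$, then $R$ is regular, because $\partial$ preserves the ideal of the singular locus, and the claim follows. Suppose that $Y/Z$ is rational over $z$. Where $t\neq0$, the variety $Y'$ is an \'etale base change of $Y$ over $Z$, so $M^j[1/t]=0$. The annihilator of $M^j$ is $\partial$-stable and contains a power of $t$. It therefore contains $1$, which proves the claim.

Next, $\sigma$ has a fixed point on $\tilde Y$ over a general closed point of $\bar z$. To see this we may blow up equivariantly, so that the reduced fibre $\tilde F$ is an snc divisor. The surjection $H^j(\tilde F,\Cc)\to H^j(\tilde F,\Oo_{\tilde F})$ factors through the stalk of the higher direct image of $\Oo_{\tilde Y}$. So $H^j(\tilde F,\Oo_{\tilde F})=0$ for $j>0$, and the holomorphic Lefschetz number of $\sigma$ on $\tilde F$ is $1$. An automorphism of finite order without fixed points has Lefschetz number $0$ \cite{BFQ79}.

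Hence the fixed locus contains a scheme point $p\in\tilde Y$ over $z$. Choose regular parameters $t,w_1,\dots,w_l$ at $p$ which are eigenfunctions. Choose integers $a_j>\max_ik_i$, $a_j\geq1$, such that $w_j/t^{a_j}$ is invariant, and an integer $M\geq\max a_j$. Replacing $w_j$ by $\sum_{a\leq M}(-t)^a\partial^aw_j/a!$, we may assume that $\partial w_j\in(t^M)$. Let $v$ be the monomial valuation with weights $1,a_1,\dots,a_l$. Then $v(\partial)=-1$. Also $v(h_i)\geq k_i$, since $v(h_i)=j<k_i$ would make $\partial^jh_i$ a unit. So $A_\Delta(v)\leq1-\sum k_i\delta_i$. On the part of weight $j$ of the graded ring of $v$, the group acts as it does on $t^j$. Thus $v/r$ takes integer values on $\Cc(Y)$, and $\epsilon\leq A_\Delta(v)/r$. This is \eqref{eq:mld}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
By \eqref{eq:mld}, $\epsilon\leq1$. Put $N=\lfloor1/\epsilon\rfloor$. Then $\lceil N\epsilon\rceil=1$ and $(N+1)\epsilon>1$. So
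\[
\sum k_i[\delta_i]_N\leq(N+1)(1-r\epsilon)<N+1-r,
\]
and Proposition \ref{prop:eps} applies with $\nu_i=[\delta_i]_N$.
\end{proof}

\subsection{DCC coefficients}
The following approximation argument is of a standard kind; compare \cite{CH21}.

\begin{lem}\label{lem:dio}
Let $\Gamma\subset[0,1]$ be a DCC set containing $0$, let $\epsilon\geq0$, and let $p$ be a positive integer. There are a positive multiple $N$ of $p$ and a function $\nu\colon\Gamma\to p\Zz_{\geq0}$ with $\nu(0)=0$ such that:
\begin{enumerate}
\item $\nu(b)\geq[b]_N$, and $\nu(b)\geq Nb$ if $\bar\Gamma\subset\Qq$;
\item if $a\in\{1,2\}$, $r\in\Zz_{\geq0}$, $b_j\in\Gamma$ and $\sum b_j+r\epsilon\leq a$, then $\sum\nu(b_j)+r\lceil N\epsilon\rceil\leq aN$.
\end{enumerate}
\end{lem}

\begin{proof}
A sum as in (2) has at most $M=M(\Gamma)$ nonzero terms $b_j$. The finite sums of elements of $\bar\Gamma\cup\{\epsilon\}$ form a DCC set. So for some $\gamma>0$ none of them lies in $(1,1+\gamma]\cup(2,2+\gamma]$. Cut $[0,1]$ into finitely many closed intervals of length at most $\gamma/M$. For $b>0$, let $g(b)$ be the largest element of $\bar\Gamma$ in an interval containing $b$, and put $g(0)=0$. Then $g$ takes finitely many values, and the hypothesis of (2) implies $\sum g(b_j)+r\epsilon\leq a$.

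The closure of the positive multiples of a point in a real torus is a subgroup. So there is $N'$ such that $N'\epsilon$ and all $N'g(b)$ are as close to integers as we wish, and $N'\epsilon$ is at most its nearest integer. Put $N=pN'$ and let $\nu(b)$ be the integer nearest to $Ng(b)$. Then $\nu(b)=[g(b)]_N$, and $\nu(b)=Ng(b)$ if $g(b)$ is rational. This gives (1). The left side of the conclusion in (2) is an integer less than $aN+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dcc}]
We may assume that $0\in\Gamma$. Take $M$ as in the last proof. Let $p$ be divisible by all integers up to $\max\{60,2M\}$ and by all $n$ with $\varphi(n)\leq2d$. If $\epsilon<1$, let also $p\geq1/(1-\epsilon)$. Take $N$ and $\nu$ from Lemma \ref{lem:dio}, and put $\nu_i=\nu(b_i)$.

Let $\epsilon=0$. If $\Delta$ is integral, use Proposition \ref{prop:integral}. Otherwise we realize $(N;\nu_i)$. If $\Ff$ is not vertical, this follows from Proposition \ref{prop:disc}. If $\Ff$ is vertical, use Proposition \ref{prop:vertical}. The support of $\sum b_iC_i$ is $H$-stable and has at most $M$ points. If it lies in an $H$-stable pair $\{0,\infty\}$, take $s_0=(t\partial_t)^N$. If not, $H$ is finite, and $|H|\leq\max\{60,2M\}$ by the classification of finite subgroups of $\mathrm{PGL}_2(\Cc)$. Then $|H|$ divides $N$ and the $\nu_i$. Take a general section of $T_{\Pp^1}^{\otimes N/|H|}$ vanishing on $\sum(\nu_i/|H|)C_i$, and let $s_0$ be the product of its translates by $H$. By Lemma \ref{lem:dio}(2), $s_0$ exists and is lc.

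Let $\epsilon>0$, with $z$ not generic. Then $\Ff$ is not vertical, so $K_\Ff$ is effective on the generic fibre. In particular $d=e$ if $-K_\Ff$ is big over $Z$. Now apply Proposition \ref{prop:eps} and Lemma \ref{lem:dio}(2).

Finally let $\epsilon>0$, with $z$ generic. If $\Ff$ is not vertical, then $K_\Ff$ is effective over $z$, so $\Delta=0$ and $K_\Ff\sim0$. If $\Ff$ is vertical and $\Delta=0$, then $NK_\Ff\sim0$ by Proposition \ref{prop:integral}. In both cases take $B^+=0$. Otherwise $\epsilon<1$, and $\Cc(Y)=K(C)$ as in Proposition \ref{prop:vertical}. Here $K=\Cc(Z)$, since no invariant prime divisor dominates $Z$. So the generic fibre is the conic $C$. By Lemma \ref{lem:dio}(2), $\deg\sum\nu_iD_i\leq2N$ and $\nu_i\leq N(1-\epsilon)$. A general section of $T_C^{\otimes N}(-\sum\nu_iD_i)$ gives the complement, because its other zeros are simple and $1/N\leq1-\epsilon$.
\end{proof}

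\begin{proof}[Proof of Corollary \ref{cor:surface}]
Rank one is Theorem \ref{thm:dcc}. In rank two $\Ff=T_X$, and the statement is \cite[Theorem 1.6]{CH21}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:index}]
The germ is an $(a,\Rr)$-complement of itself, so it has a monotonic $(a,N)$-complement $B^+$. The effective $\Rr$-Cartier divisor $B^+-B$ does not lower the mld at $x$. Hence it is zero near $x$.
\end{proof}

\subsection{Examples}

\begin{ex}\label{ex:sharp}
Let $n$ satisfy \eqref{eq:phi}, and let $\zeta$ be a primitive $n$-th root of unity. We construct $X'\to Z'$ with an action of $\mu_n$ and a vector field $\partial$ on which $\mu_n$ acts faithfully.

If $\varphi(n)\leq2(d-e)$, take an abelian variety $A$ of dimension $g=\lceil\varphi(n)/2\rceil$ with an action of $\Zz[\zeta]$. Let $\partial$ be a translation invariant eigenvector. Put $X'=A\times\Pp^{d-e-g}\times\mathbb A^e$ and $Z'=\mathbb A^e$.

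If $\varphi(n)\leq e-1$, take a $\mu_n$-invariant lattice polytope in $\Zz[\zeta]\otimes\Rr$ with $0$ in its interior. Let $V$ be the affine cone over the associated polarized toric variety, and define $\partial\chi^{(u,j)}=u\,\chi^{(u,j)}$ for $u\in\Zz[\zeta]\subset\Cc$. Put $Z'=V\times\mathbb A^{e-1-\varphi(n)}$ and $X'=Z'\times\Pp^{d-e}$.

In both cases $v(\partial)\leq0$ for all $v$, since $\partial$ has no zeros or has a nonzero eigenvalue. Let $X\to Z$ be the quotient, $z$ the image of the origin, and $B=\frac1n\Div(\partial^n)$. Then $B$ is an $m$-complement of itself if $n\mid m$. The coefficients of $B$ have the form $1-1/a$ or $1$, so every $m$-complement is monotonic. It is therefore given by an invariant section $h\partial^m$, with $h$ regular on $Z'$ near the origin. The fibre over the origin is $\partial$-invariant, so $h$ is a unit by Lemma \ref{lem:rees}(1). Hence $n\mid m$.
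\end{ex}

\begin{ex}\label{ex:eps}
Let $r=\lfloor1/\epsilon\rfloor\geq1$, let $\mu_r$ act on $\mathbb A^d$ by scalars, and let $\Ff$ be induced on the quotient by a coordinate field $\partial_t$. This germ is $\frac1r$-lc. An $(\epsilon,N)$-complement is given by $h\partial_t^N$ with $\ord_0h<N$ and $\ord_0h\equiv N\pmod r$. So $N\geq r$, and Theorem \ref{thm:eps} is sharp.

To see that rationality is needed, take the threefold $(\mathbb A^1\times W)/\mu_r$ of \cite{NS26}. Here $W$ is a cone over an elliptic curve, and $\mu_r$ acts by scaling $t\in\mathbb A^1$ and by translating the curve. The action is free on the blow-up of $\mathbb A^1\times\{0\}$. So for the foliation induced by $\partial_t$, the numbers $A_0(E)=-\ord_E(\partial_t)$ are integers, and the mld at the vertex is $1$. A $(1,N)$-complement has $B^+=0$, which forces $r\mid N$.
\end{ex}

\section{The complement conjecture in higher rank}\label{sec:counter}

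\begin{proof}[Proof of Theorem \ref{thm:counter}]
We first treat $d=3$ and $r=2$. Let $S$ be a smooth plane curve of degree $k+1$ and $L=\Oo_S(1)$. Then $K_S=L^{k-2}$, so
\[
H^1(S,L^{k-2})\neq0,\qquad H^1(S,L^j)=0\quad\text{for }j>k-2 .
\]
Cover $S$ by affine open sets $S_0,S_1$. Let $a\in H^0(S_0\cap S_1,L^{k-2})$ represent a nonzero class in $H^1(S,L^{k-2})$. The total space of $L^{-1}\oplus L^{-1}$ is the relative spectrum of $\bigoplus_jL^j\otimes\Cc[x,y]_j$. Over $S_0\cap S_1$ this algebra has the automorphism
\[
\phi=\exp(a\,y^{k-1}\partial_x)\circ\exp(-a\,x^{k-1}\partial_y),
\]
a composition of two shears. Put $\theta=y^{k-1}\partial_x-x^{k-1}\partial_y$, which is a multiple of the Hamiltonian field of $x^k+y^k$. Then $\phi=1+a\theta$, up to terms which raise degrees by at least $2(k-2)$.

Glue the parts of the total space over $S_0$ and $S_1$ by $\phi$. We obtain an $\mathbb A^2$-bundle $X^\circ\to S$, which is a smooth quasi-projective threefold. It has a zero section, again called $S$, with ample conormal bundle $L\oplus L$. By Artin's contraction theorem \cite[Theorem 6.2]{Art70}, such a curve can be contracted to a point of a normal algebraic space. Let $Z\ni z$ be an affine \'etale neighbourhood of this point, with only one point above it, and let $f\colon X\to Z$ be the base change. Then $X$ is smooth and quasi-projective, so $f$ is projective. Its fibre over $z$ is $S$, and $X$ has the same completion along $S$ as $X^\circ$. The morphism $\pi\colon X\to S$ is smooth, and we put $\Ff=T_{X/S}$. Shears preserve $dx\wedge dy$, so
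\[
\Oo_X(K_\Ff)\cong\pi^*L^2 .
\]

\emph{Claim. Let $i>0$. Every section of $\pi^*L^{-i}$ near $S$ vanishes to order at least $i$ along $S$, and its term of degree $i$ is a form $P\in\Cc[x,y]_i$. A form $P$ arises in this way if and only if $\theta P=0$.}

By the theorem on formal functions it is enough to consider formal sections. These are pairs of series $G^\alpha=\sum_jG^\alpha_j$, for $\alpha=0,1$, with
\[
G_j^\alpha\in H^0(S_\alpha,L^{j-i})\otimes\Cc[x,y]_j,\qquad G^1=\phi(G^0).
\]
The lowest nonzero term is a global section of $L^{j-i}\otimes\Cc[x,y]_j$. Hence $G_j^\alpha=0$ for $j<i$, and $G^0_i=G^1_i=P$ is constant. For $i<j<i+k-2$ the gluing condition is $G^1_j=G^0_j$. For $j=i+k-2$ it is
\[
G_j^1-G_j^0=a\otimes\theta P .
\]
This can be solved if and only if $\theta P=0$, because $a$ is not a coboundary. For larger $j$ the obstruction lies in $H^1(S,L^{j-i})\otimes\Cc[x,y]_j=0$. The claim follows.

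Let $b\colon X_1\to X$ be the blow-up of $S$, with exceptional divisor $E\cong S\times\Pp^1$. Then $X_1\to S$ is smooth, $E$ is not invariant, and $K_{\Ff_1}=b^*K_\Ff+E$. So $A_0(E)=2$.

By the claim there is a section of $\pi^*L^{-k}$ with leading term $x^k+y^k$. Let $D$ be its divisor and $D_1$ the strict transform. Then $kK_\Ff+2D\sim0$, and
\[
b^*\big(K_\Ff+\tfrac2kD\big)=K_{\Ff_1}+E+\tfrac2kD_1 .
\]
Near $E$ the divisor $E+D_1$ is snc relative to $S$. So $K_{\Ff_1}+E+D_1$ is locally generated by restrictions to $\Ff_1$ of logarithmic $2$-forms. These forms have logarithmic poles on every higher model, so the triple is lc. Thus $\frac2kD$ is a $k$-complement of $(X/Z\ni z,\Ff,0)$.

Conversely, an $n$-complement $B^+$ is given by a section of $\pi^*L^{-2n}$. Since $A_{B^+}(E)\geq0$, this section vanishes to order at most $2n$ along $S$. So its term $P$ of degree $2n$ is nonzero, and $\theta P=0$. This says that $dP\wedge d(x^k+y^k)=0$. By homogeneity, $P^k$ is a constant multiple of $(x^k+y^k)^{2n}$. As $x^k+y^k$ is square-free, $k\mid2n$.

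For general $d$ and $r$, take $X\times\Pp^{r-2}\times\Pp^{d-r-1}\to Z$, with the foliation given by the projection to $S\times\Pp^{d-r-1}$. Adding the toric boundary of $\Pp^{r-2}$ to $\frac2kD$ gives a $k$-complement. The section defining an $n$-complement vanishes to order at most $2n$ along the fibre over $z$. Its restriction to a general copy of $X$ is a section of $\pi^*L^{-2n}$ with the same property. Hence again $k\mid2n$.
\end{proof}

\begin{rem}
In the threefold example $f$ is small. So $(Z\ni z,f_*\Ff,\frac2kf_*D)$ is an lc germ with no $n$-complement unless $k\mid2n$. Thus Theorem \ref{thm:lc} has no analogue with arbitrary coefficients even for germs of rank two. On the other hand, the obstruction comes from $H^1(S,L^{k-2})$, and $Z$ does not have rational singularities. We make no claim about Conjecture \ref{conj} in higher rank when $X/Z$ is rational over $z$, when $Z$ is a point, or when $X=Z$ and the coefficients lie in a DCC set.
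\end{rem}

\end{document}
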